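# A Generic Torelli Theorem for Surfaces of General Type with $p_g=q=1$ and $K^2=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper is concerned with the Torelli problem for minimal surfaces of general type with $p_g=q=1$ and $K^2=2$. We prove that their period map is generically injective. More precisely, for every elliptic curve $B$, a very general such surface with Albanese variety $B$ is determined, among all minimal surfaces of general type, by the unpolarized rational Hodge structures on its cohomology.

## 1. Introduction

Surfaces of geometric genus one are a classical source of counterexamples to Torelli theorems. For $p_g=K^2=1$, Catanese [Cat80] showed that the period map is generically finite of degree at least 2. For $p_g=1$, $q=0$ and $2\le K^2\le 8$, Todorov [Tod81] constructed families on which it has fibres of positive dimension. For elliptic surfaces with $p_g=q=1$, Engel–Greer–Ward [EGW23] showed that the period map of $H^2$ has degree greater than 1.

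There are positive results for larger geometric genus. Pearlstein–Zhang [PZ17] proved a generic Torelli theorem for certain bidouble planes with $p_g=2$, taking the group action into account. Versions with rational coefficients were proved by Voisin [Voi22] for most hypersurfaces, and by Shepherd-Barron [SB24] for many elliptic surfaces.

Here we consider surfaces of general type with $p_g=q=1$ and $K^2=2$, the irregular ones with the smallest invariants. They were classified by Catanese [Cat81] and Horikawa [Hor81], and their moduli space $\mathcal M$ is irreducible of dimension 7. Lewis–Lyons [LL15] studied their Picard numbers and monodromy, and Moonen [Moo17] proved the Tate and Mumford–Tate conjectures for them. To our knowledge, the generic Torelli problem for these surfaces was open, even with integral coefficients. Our main result is the following.

**Theorem 1.1.** *Let $B$ be any elliptic curve, and let $S$ be very general among the minimal surfaces of general type with $p_g=q=1$, $K^2=2$ and Albanese variety $B$. Let $S'$ be a minimal surface of general type such that*
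$$H^i(S,\mathbb Q)\cong H^i(S',\mathbb Q)\qquad(i=1,2)$$
*as Hodge structures. Then $S\cong S'$.*

The isomorphisms need not respect the cup product or the canonical class. We use $H^1$ only to confine the Albanese variety of $S'$ to a countable set, and we do not decide whether $H^2$ alone suffices.

The orthogonal complement in $H^2(S,\mathbb Z)$ of the canonical class and the Albanese fibre is a lattice $\Lambda$ of signature $(2,8)$. Let $\mathcal D$ be its 8-dimensional period domain, and let $\mathcal A_1$ be the moduli space of elliptic curves.

**Corollary 1.2.** *The period map $\mathcal M\dashrightarrow\mathcal A_1\times O(\Lambda)\backslash\mathcal D$ is birational onto its image.*

The proof of Theorem 1.1 goes as follows. The surfaces are double covers of the symmetric square of $B$. We let the branch curve degenerate to $2C$, where $C$ has genus 2. The limit periods are then integrals between six points of $C$, and a Gauss map recovers $C$ and these points from them. A first-order computation shows that periods give local coordinates along this boundary divisor. Finally, we list all other degenerations and show that none has the same limit periods. Hence any correspondence preserving the Hodge structures is the identity near this divisor, and therefore everywhere.

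Proving a Torelli theorem by degeneration goes back to Friedman [Fri84]. The models of Section 3 are analogous to the Type II$_f$ degenerations of [EGW23], and the use of a Gauss map follows Andreotti [And58].

**Notation and conventions.** We work over $\mathbb C$. Homology and cohomology have rational coefficients, and are identified by Poincaré duality on smooth surfaces. A superscript "$-$" denotes the anti-invariant part for a covering involution. We write $\equiv$ for linear equivalence, RDP for rational double point, and $\mathbb D$ for a small disc with coordinate $\rho$. "Very general" means outside a countable union of proper closed algebraic subsets.

## 2. The branch curves

In this section we recall the double cover description of the surfaces and list the singular branch curves.

Fix an origin $0\in B$. Let $W=B^{(2)}$, let $p:W\to B$ be the sum map, and let $\iota$ be the involution of $W$ induced by $-1$. For $u\in B$ and a point $\eta$ of order 2, put
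$$D_u=\{\{u,v\}:v\in B\},\qquad E_u=p^{-1}(u),\qquad T_\eta=\{\{v,v+\eta\}:v\in B\}.$$
We also write $\eta$ for the divisor class $E_\eta-E_0$. The following facts are standard (see [CC93]).

- The map $p$ is a $\mathbb P^1$-bundle, and $K_W\equiv-2D_0+E_0$.
- One has $D_\eta\equiv D_0+\eta$ and $T_\eta\equiv-K_W+\eta$. Every divisor numerically equivalent to $D_0$ is linearly equivalent to a unique $D_u$.
- The system $|-2K_W|$ is an elliptic pencil whose only singular fibres are the three double fibres $2T_\eta$. The normal bundle of $T_\eta$ has order 2.

The *type* of a divisor is the pair $(m,d)$ of its intersection numbers with $E_0$ and $T_\eta$. These have the same parity, and are nonnegative for effective divisors. The curves $D_u,E_u,T_\eta$ have types $(1,1),(0,2),(2,0)$. Divisors of types $(m,d)$ and $(m',d')$ have intersection number $(md'+m'd)/2$. By Riemann–Roch and Kodaira vanishing,
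$$h^0=(m+1)d/2\qquad\text{if }m\ge0,\ d>0.\tag{2.1}$$

Put $M=D_0-K_W$ and $L=2M$. These have types $(3,1)$ and $(6,2)$, so $P:=|L|\cong\mathbb P^6$. For $0\ne f\in H^0(L)$, let $S_f$ be the double cover $y^2=f$ in the total space of $M$.

By [Cat81] and [Hor81], the canonical models of the surfaces with $p_g=q=1$, $K^2=2$ and Albanese variety $B$ are exactly the $S_f$ for which $\operatorname{div}f$ is reduced with simple singularities. (A translation of $B$ normalizes the square root of the branch divisor to be $M$.)

Let $\theta\in H^0(K_W+M)$ be an equation of $D_0$. If $S_f$ is smooth, its holomorphic 2-form is $\omega=\theta/y$. The Hodge structure $V_f:=H^2(S_f)^-$ has Hodge numbers $(1,8,1)$.

**Lemma 2.1.** *(i) The pencil $|M|$ contains the three curves $D_\eta+T_\eta$. Its general member $C=\{x=0\}$ is smooth of genus 2, and $\iota|_C$ is the hyperelliptic involution. The restriction $H^0(L)\to H^0(L|_C)$ is onto, with kernel $xH^0(M)$.*

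*(ii) The group of automorphisms of $W$ preserving the class of $M$ is finite.*

*Proof.* (i) Two of the three curves meet in $3=M^2$ distinct points, so the general member is smooth. It has genus 2 by adjunction. The involution $\iota$ preserves three members of the pencil, hence all of them. It fixes the three points of $C\cap E_0$, so it is hyperelliptic on $C$. The last assertion follows from $h^0(L|_C)=5=7-2$.

(ii) The group is linear algebraic because $M$ is ample. Its identity component acts trivially on $B$ and preserves each $T_\eta$. It therefore fixes six points on every fibre of $p$, and is trivial. ∎

**Lemma 2.2.** *Let $\Delta$ be a reduced curve of fibre degree $n$ in a $\mathbb P^1$-bundle over a smooth curve. Below a non-simple singularity, the discriminant of $\Delta$ vanishes to order at least 10 if $n=3$, and at least 11 if $n=6$.*

*Proof.* The singularity has multiplicity at least 3 and Milnor number $\mu\ge9$. If the fibre $F$ through it is not a component of $\Delta$, the point contributes $\mu+i-1\ge11$, where $i$ is the local intersection number with $F$.

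If $\Delta=F+\Delta_1$, the order is $2(n-1)$ plus the order for $\Delta_1$, and $\Delta_1$ is singular at the point. This settles $n=6$. For $n=3$, a triple point of $\Delta$ with an infinitely near triple point would give $\Delta_1\cdot F\ge4$. Hence $\Delta$ has multiplicity 4. Then $\Delta_1$ has a triple point, which contributes at least 6. ∎

**Lemma 2.3.** *(i) Every reduced member of $|L|$ has simple singularities.*

*(ii) Apart from finitely many points, the non-reduced members form the following subvarieties of $P$:*

- *the four conics $\{2\Gamma:\Gamma\in|M+\eta|\}$, where $2\eta=0$;*
- *the four lines $2D_\eta+|-2K_W|$, where $2\eta=0$;*
- *the three planes $2T_\eta+|L-2T_\eta|$.*

*(iii) Exactly three members have a component of multiplicity at least 3. They have the form $3T_\eta+E$, with $E$ a fibre of $p$. For every other member, $S_f$ is semi log canonical.*

*Proof.* (i) A smooth member has genus 6 and degree 6 over $B$. So the discriminant has degree 10, and Lemma 2.2 applies.

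(ii) A multiple component has type $(3,1)$, $(1,1)$ or $(2,0)$. The first type gives the conics and the third gives the planes. For the second type, the residual divisor has type $(4,0)$, so it is a member of $|-2K_W|$ or a sum $T_\eta+T_{\eta'}$. This gives the lines and finitely many points.

(iii) The first assertion follows by comparing types. For the last one we use the argument of Ein–Lazarsfeld [EL97] for theta divisors.

Suppose that the components of $\Delta\in|L|$ have multiplicity at most 2, and that $(W,\frac12\Delta)$ is not log canonical. For some $\lambda<\frac12$, the multiplier ideal $\mathcal J=\mathcal J(\lambda\Delta)$ then defines a nonempty finite scheme. Nadel vanishing gives $H^1(\mathcal J(D_u))=0$ for all $u$, so $H^0(D_u)$ surjects onto the sections over this scheme. This is false when $D_u$ passes through one of its points, since $h^0(D_u)=1$.

Thus the pair is log canonical, and the double cover is semi log canonical [AP12]. ∎

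## 3. Boundary periods of a degeneration

In this section we define the invariant that will distinguish degenerations, and compute it when the branch curve acquires a double component.

A *degeneration* is a holomorphic map $f:\mathbb D\times Z\to H^0(L)\setminus\{0\}$, where $Z$ is a 5-dimensional polydisc, such that $S_f$ is smooth for $\rho\ne0$. We freely shrink $\mathbb D\times Z$ around a general point of $\{0\}\times Z$, and make base changes $\rho\mapsto\rho^n$.

We say that $f$ is *of type II* if the monodromy of $V$ is $\exp N$ with $N\ne0=N^2$. In this case $\operatorname{im}N$ is an isotropic plane. Its orthogonal complement $\ker N$ has dimension 8, and is negative semidefinite with radical $\operatorname{im}N$.

Choose a basis $e_1,e_2$ of $\operatorname{im}N$. By the nilpotent orbit theorem [Sch73], the functions
$$\Pi_\gamma=\int_\gamma\omega\Big/\int_{e_1}\omega\qquad(\gamma\in\ker N)$$
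extend holomorphically across $\rho=0$. We call their restrictions $\pi_\gamma$ to $Z$ the *boundary periods*. Giving them is equivalent to giving the limit mixed Hodge structure on $\ker N$. The weight one part is $\operatorname{im}N$, and its period is $\tau:=\pi_{e_2}$.

Let $\mathcal A$ be the complex vector space spanned by the restrictions of the forms $d\pi_\gamma$ to a general level set of $\tau$. We consider the following condition.

$(\star)$ *The degeneration is of type II, $\tau$ is not constant, $\dim\mathcal A=5$, and any four linearly independent elements of $\mathcal A$ have nonzero wedge product.*

This condition depends only on the rational variation of Hodge structure. It implies that the boundary periods have generic rank 5 on $Z$.

For fixed $z\in Z$, a *model* is a flat projective extension to $\mathbb D$ of the family over the punctured disc. We denote its central fibre by $S_z$.

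**Lemma 3.1.** *Suppose that $f$ is of type II and that $S_z$ is Du Bois, for instance semi log canonical. Then every component of a resolution of $S_z$ has $p_g=0$. Moreover $\operatorname{im}N\cong\operatorname{Gr}^W_1H^2(S_z)$. This is a quotient of $H^1$ of the normalization of the curve lying over $\operatorname{Sing}S_z$ in the resolution.*

*Proof.* Semi log canonical singularities are Du Bois [KK10]. For a Du Bois central fibre, specialization is an isomorphism on the Hodge components $(i,j)$ with $ij=0$ [Ste81]. A limit of type II has no $(0,2)$-component. The assertions now follow from the Mayer–Vietoris sequence of the resolution. ∎

Suppose now that
$$f=ax^2+2\rho^kbx+\rho^{2k}c,\qquad k\ge1,\tag{3.1}$$
where $x,a,b,c$ are sections on $W$ depending holomorphically on $(\rho,z)$. At $\rho=0$ we assume that:

- $\Gamma=\{x=0\}$ is smooth and irreducible;
- $\operatorname{div}a$ is reduced, has simple singularities and is transversal to $\Gamma$;
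- $\delta:=(b^2-ac)|_\Gamma$ is not identically zero.

Blow up the ideal $(x,\rho^k)$ in $W\times\mathbb D$, and take the normalized double cover. The central fibre $S_z$ of this model is the union of the double cover $y^2=a$ of $W$ and the conic bundle
$$Q:\quad y^2=a\xi^2+2b\xi+c\qquad(\xi=x/\rho^k)$$
over $\Gamma$. They meet along the smooth double cover $\tilde\Gamma\to\Gamma$ defined by $\sqrt a$.

Along $\tilde\Gamma$, the family is locally the product of a curve with $\{xx'=\rho^k\}$, and the involution acts on the curve factor. Elsewhere $S_z$ has only RDPs. Indeed, the branch curve of $Q$ is reduced of fibre degree 2, so its singularities are of type $A$ or $D$.

**Lemma 3.2.** *Suppose that $f$ satisfies $(\star)$ and has the form (3.1). Assume either that $\tilde\Gamma$ is connected of genus $g(\Gamma)+1$, or that $\Gamma\in|M|$. If $S_z$ depends only on the image of $z$ under a holomorphic map $Z\to\Theta$, then this map has generic rank 5.*

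*Proof.* Let $I\subset V$ be the image of $H^2(S_z)^-$. Let $A\subset V$ be the span of the vanishing cycles of the RDPs, and let $\mu$ be their total Milnor number. Then $A$ is negative definite of dimension $\mu$ and orthogonal to $I$. Both $I$ and $A$ are mixed Hodge substructures of $\ker N$, and $A$ is of type $(1,1)$ (see [Ste77]).

Let $\phi$ be the complex of vanishing cycles. Since $H^3(S_f)^-=0$, there is an exact sequence
$$H^2(S_z)^-\to V\to\mathbb H^2(S_z,\phi)^-\to H^3(S_z)^-\to0.$$
The cohomology sheaves of $\phi$ are $\mathbb Q_{\tilde\Gamma}$ in degree 1, and a skyscraper sheaf of total rank $\mu$ in degree 2. Hence
$$\dim\mathbb H^2(S_z,\phi)^-\le\mu+\dim H^1(\tilde\Gamma)^-.$$
In the first case $\dim H^1(\tilde\Gamma)^-=2$. In the second case this dimension is 4, but $H^3(S_z)^-$ surjects onto $H^3(W\sqcup W)^-\cong\mathbb Q^2$. In both cases $\dim I\ge8-\mu$, so $\ker N=I\oplus A$.

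Thus $S_z$ determines the boundary periods up to countably many choices. They are therefore constant on the connected components of the fibres of $Z\to\Theta$. Since they have generic rank 5, so does this map. ∎

**Remark 3.3.** The proof also applies to a model with a further double curve along which the Milnor fibres have no anti-invariant cohomology. If a model has only such a double curve and RDPs, the same sequence gives $V=I\oplus A$, so the monodromy is finite.

In the situation (3.1), let $\psi$ be the residue of $\theta/(x\sqrt a)$ at $\rho=0$. It is a holomorphic anti-invariant 1-form on $\tilde\Gamma$, and it is nonzero unless $\Gamma=D_0$.

**Lemma 3.4.** *Suppose that $f$ is of type II, that $\tilde\Gamma$ is connected and that $\psi\ne0$. Suppose also that the zeros $p_i$ of $\delta$ are simple and are not zeros of $a$. Then $\tau$ is a ratio of periods of $\psi$. Up to a common factor, which is a period of $\psi$, every integral of $\psi$ between points lying over the $p_i$ is a boundary period.*

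*Proof.* On $Q$, the form $\omega$ specializes to a form with residue $\pm\psi$ along $\tilde\Gamma$. Over a loop in $\tilde\Gamma$, the circles of the affine conics sweep out a torus. Over a path between points lying over the $p_i$, they sweep out a sphere.

These cycles lie in the smooth locus of $S_z$, so they deform to monodromy invariant cycles. Their periods tend to $\pm2\pi i\int\psi$. The tori are tubes around $\tilde\Gamma$, so they can be made disjoint from each other and from their conjugates. Their anti-invariant components are thus isotropic, and lie in $\operatorname{im}N$. We take for $e_1,e_2$ two of them whose periods are independent over $\mathbb R$. ∎

## 4. The degeneration to two copies of $W$

In this section we show that the degeneration to $2C$, with $C\in|M|$, satisfies $(\star)$ and is determined by its periods.

Let $\tilde P\to P$ be the blow-up of the conic $\{2C:C\in|M|\}$, and let $\mathcal E$ be the exceptional divisor. By Lemma 2.1, a general point of $\mathcal E$ is a pair $(C,p_1+\dots+p_6)$, where the $p_i$ are the zeros of a section of $L|_C$. Near such a point, $\tilde P$ has coordinates $(\rho,s,c)$ given by
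$$f=x_s^2+\rho c.\tag{4.1}$$
Here $x_s=x_0-sx_\infty$ defines $C_s\in|M|$, and $c$ runs through a general 4-dimensional affine subspace of $H^0(L)$.

The central fibre is $W\cup_CW$, and blowing up one component makes the family semistable. There are no triple points, and the cokernel of $H^1(W)\to H^1(C)$ has dimension 2. By the Clemens–Schmid sequence, (4.1) is of type II.

Let $\alpha$ be the pull-back to $C$ of a nonzero holomorphic 1-form on $B$, and let $\psi=\operatorname{Res}_C(\theta/x_s)$. As a residue, $\psi$ is orthogonal to $H^1(W)=H^1(B)$. Hence $\alpha,\psi$ is a basis of $H^0(K_C)$, and $r=\alpha/\psi$ is the hyperelliptic map. Put
$$Y=\{(p_1,\dots,p_6)\in C^6:\ p_1+\dots+p_6\equiv L|_C\}.$$
Since $L|_C$ is very ample, $Y$ is an irreducible fourfold by the uniform position theorem [ACGH85, Ch. III]. Let $\psi_i$ and $r_i$ be the pull-backs to $Y$ from the $i$-th factor, and let $\mathcal A_C$ be the span of the $\psi_i$.

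**Lemma 4.1.** *The only linear relation among the $\psi_i$ is $\sum\psi_i=0$. The elements of $\mathcal A_C$ vanishing at a general point $y\in Y$ are the multiples of $\sum r_i(y)\psi_i$. Any four linearly independent elements of $\mathcal A_C$ have nonzero wedge product.*

*Proof.* Abel's theorem gives $\sum\psi_i=0=\sum r_i\psi_i$. Put $H=\mathbb C^6/\mathbb C(1,\dots,1)$. At a general point, the $\psi_i$ define a surjection $H\to T_y^*Y$, whose kernel is the line spanned by $(r_i(y))$.

These lines span a nonzero $\mathfrak S_6$-invariant subspace of $H$, hence all of $H$. So their intersection is zero, and no hyperplane contains the general one. ∎

We now construct a basis of $\ker N$. For small $\rho$, a compact chain in $W\setminus C$ lifts to $S_f$ by $y=x_s\sqrt{1+\rho c/x_s^2}$. We use the following chains.

- Let $e_1,e_2$ be tubes over two loops in $C$ on which the periods of $\psi$ are independent over $\mathbb R$.
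- For $i\le5$, let $\gamma_i$ be a tube over a path from $p_6$ to $p_i$, with its end circles on the curve $\{c=0\}$. We close up its lift by two discs in the curve $\{c=0,\ y=x_s\}$, on which $\omega$ restricts to zero.
- Let $\kappa\in H_2(W\setminus C)$ be an $\iota$-invariant lift of a nonzero class in $H_2(W)$ orthogonal to $C$. It exists by averaging, since $\iota$ acts trivially on $H_2(W)$.

The same letters will denote the anti-invariant components of the resulting classes. They lie in $\ker N$, and $e_1,e_2$ span $\operatorname{im}N$ as in Lemma 3.4. The class $\kappa$ is orthogonal to the others, because it is supported away from $C$. For each of these chains,
$$\int_\gamma\omega=I_0(\gamma)-\frac\rho2I_1(\gamma)+O(\rho^2),\qquad I_0(\gamma)=\int_\gamma\frac\theta{x_s},\quad I_1(\gamma)=\int_\gamma\frac{c\,\theta}{x_s^3}.\tag{4.2}$$
We have $I_0(\gamma_i)=2\pi i\int_{p_6}^{p_i}\psi$. The form $\theta/x_s$ is an eigenvector of $\iota$, and its residue is anti-invariant by Lemma 2.1. Hence $I_0(\kappa)=0$.

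To control $I_1$, we let $C$ become reducible. Take $C_0=D_\eta+T_\eta$, whose node is $o=\{0,\eta\}$. Fix a general $c$, with zeros $p_1,\dots,p_4$ on $D_\eta$ and $p_5,p_6$ on $T_\eta$. On a small bidisc $U$ around $o$, choose coordinates such that $x_0/x_\infty=vw$ and $T_\eta=\{w=0\}$.

For small $s\ne0$, each of our chains can be written as $\gamma^{\rm out}+\gamma^{\rm in}$. Here $\gamma^{\rm out}$ is a fixed chain in $W\setminus C_0$, and $\gamma^{\rm in}\subset U\setminus C_s$ has a fixed boundary $\sigma\subset U\setminus C_0$. Put
$$\ell(\gamma)=\frac1{2\pi i}\int_\sigma\frac{dw}w=\gamma^{\rm in}\cdot T_\eta.$$

**Lemma 4.2.** *There is a constant $\beta\ne0$, independent of $\gamma$, such that $I_0(\gamma)$ and $I_1(\gamma)-\beta\ell(\gamma)/s$ are holomorphic at $s=0$.*

*Proof.* The integrals over $\gamma^{\rm out}$ are holomorphic at $s=0$. On $U$, the integrands have the form
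$$\frac{\varphi(v,w)\,dv\wedge dw}{(vw-s)^m},\qquad m=1,3,$$
where $\varphi=\sum\varphi_{ij}v^iw^j$ is independent of $s$. Put
$$\varphi_0(t)=\sum_i\varphi_{ii}t^i,\qquad\chi=\sum_{i\ne j}\frac{\varphi_{ij}}{i-j}v^iw^j.$$
Then $\varphi\,dv\wedge dw=\varphi_0(vw)\,dv\wedge dw+d\chi\wedge d(vw)$. By Stokes' theorem, the second term contributes $\int_\sigma\chi\,d(vw)/(vw-s)^m$, which is holomorphic at $s=0$.

The vanishing loop of $C_s$ is separating, so the tube over it bounds in $W\setminus C_s$. The integral over this tube is a nonzero multiple of $\varphi_0^{(m-1)}(s)$, which therefore vanishes identically. For $m=1$ this gives $\varphi_0=0$. For $m=3$ it gives $\varphi_0(t)=\varphi_{11}t$, since $\theta$ vanishes at $o\in D_0$. On $U\setminus C_s$ we have
$$\frac{vw\,dv\wedge dw}{(vw-s)^3}=d\left(-\frac{(vw)^2}{2s(vw-s)^2}\,\frac{dw}w\right),$$
and the form in parentheses is holomorphic there. This proves the assertion with $\beta=-\pi i\varphi_{11}$.

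The coefficient $\varphi_{11}$ is linear in $c$, so it suffices to find one $c$ for which it is nonzero. Let $c$ define the member $E_0+\sum_{\eta'}T_{\eta'}$ of $|L|$. Near $o$, this section is $w$ times a unit. Since $D_0$ is transversal to $T_\eta$ at $o$, the linear part of $\theta$ involves $v$. Hence $\varphi_{11}\ne0$. ∎

**Proposition 4.3.** *Near a general point of $\mathcal E$, the following hold.*

*(i) The functions $\Pi_{e_2},\Pi_{\gamma_1},\dots,\Pi_{\gamma_5}$ are local coordinates on $\tilde P$.*

*(ii) The functions $1,\tau,\pi_{\gamma_1},\dots,\pi_{\gamma_5}$ are linearly independent, $\pi_\kappa=0$, and $\Pi_\kappa\ne0$. In particular $e_1,e_2,\gamma_1,\dots,\gamma_5,\kappa$ is a basis of $\ker N$.*

*(iii) The degeneration (4.1) satisfies $(\star)$, with $\mathcal A=\mathcal A_C$.*

*Proof.* Since $\mathcal E$ is irreducible, by analytic continuation it suffices to work at small $s\ne0$. Choose the loops for $e_1,e_2$ and the path for $\gamma_5$ near $T_\eta\setminus U$. Let the other four paths cross $U$ once. Then $\ell$ vanishes on $e_1,e_2,\gamma_5$, and takes a common value $\pm1$ on $\gamma_1,\dots,\gamma_4$. Also $\ell(\kappa)=\kappa\cdot T_\eta\ne0$, since $C$ and $T_\eta$ span $H^2(W)$.

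We first show that $\tau'(0)\ne0$. The space $H^{1,0}(C_s)$ is spanned by the constant class of $\alpha$ and by the class of $\psi$, which lies in the constant plane $H^1(B)^\perp$. So the period matrix of $C_s$ is a holomorphic function of $\tau$. For the smoothing $vw=s$ of a separating node in genus 2, the off-diagonal period has a simple zero at $s=0$ ([Fay73, Ch. III], [Yam80]). Hence $\tau'(0)\ne0$.

(i) Consider the Jacobian matrix of the six functions with respect to $(\rho,s,c)$ at $\rho=0$. Multiply its $\rho$-column by $s$, and let $s\to0$. By (4.2) and Lemma 4.2, this column tends to a nonzero multiple of
$$(0;1,1,1,1,0).$$
The $s$-column has a limit with nonzero first entry.

At $s=0$, the form $\psi$ is holomorphic and nonzero on both elliptic curves $D_\eta$ and $T_\eta$. By Abel's theorem on each of them, the four $c$-columns tend to a basis of
$$\{(0;t_1-t_6,\dots,t_5-t_6):\ t_1+\dots+t_4=0=t_5+t_6\}.$$
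This space does not contain $(0;1,1,1,1,0)$. So the Jacobian matrix is invertible for small $s\ne0$.

(ii), (iii) On a level set of $\tau$ the curve $C$ is fixed, and $d\pi_{\gamma_i}$ is a nonzero constant times $\psi_i-\psi_6$. We have $\Pi_\kappa\ne0$ because $I_1(\kappa)$ has a pole at $s=0$. The remaining assertions follow from Lemma 4.1. ∎

**Corollary 4.4.** *For very general $f$, the Hodge structure $V_f$ contains no nonzero Hodge class. Every endomorphism of the rational variation of Hodge structure $V$ of (4.1), or of a base change of it, is a scalar.*

*Proof.* The flat classes with identically zero period form a negative definite subspace stable under $N$. This subspace lies in $\ker N$, so it is zero by Proposition 4.3(ii). By analytic continuation, the first assertion follows.

An endomorphism $u$ multiplies $\omega$ by a constant $\lambda$. Its adjoint $u^\dagger$ preserves $\operatorname{im}N$, and $\Pi_{u^\dagger e_1}=\lambda$. Since $\tau$ is not constant, $\lambda\in\mathbb Q$. The image of $u^\dagger-\lambda$ consists of classes with zero period, so $u=\lambda$. ∎

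The next proposition is a Torelli theorem for the boundary. Primes refer to the same objects built from a second elliptic curve $B'$.

**Proposition 4.5.** *Let $\hat Y$ be a smooth projective fourfold with surjective morphisms to $Y$ and $Y'$, under which $\mathcal A_C$ and $\mathcal A_{C'}$ have the same pull-back. Then there is an isomorphism $\Phi:W\to W'$ with $\Phi(C)=C'$ such that, after renumbering, $p_i'=\Phi(p_i)$ on $\hat Y$.*

*Proof.* Write $\mathcal A$ for the common pull-back. The Gauss map $\hat Y\dashrightarrow\mathbb P(\mathcal A)$ sends a point to the line of forms vanishing there. By Lemma 4.1, it is given both by $\sum r_i\psi_i$ and by $\sum r_i'\psi_i'$.

The $\psi_i$ generically span the cotangent space of every subvariety of $C^6$. So a prime divisor $G\subset\hat Y$ maps onto a divisor of $Y$ if and only if $\mathcal A|_G$ has generic rank 3. The same criterion holds for $Y'$. We determine when the Gauss map contracts such a $G$ to a point.

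Suppose first that no $r_i$ has a pole along $G$. The map $(r_i):Y\to(\mathbb P^1)^6$ is finite, so the vectors $(r_i)|_G$ do not lie in a 2-dimensional linear space. Hence $G$ is not contracted.

Two of the $r_i$ cannot both have a pole along $G$, since fixing two of the points is a condition of codimension 2 on $Y$. If $r_i$ alone has a pole, then $G$ is contracted to $[\psi_i]$. This last case occurs for every $i$.

The six points $[\psi_i]$ therefore coincide with the six points $[\psi_i']$. After renumbering, $\psi_i'=\lambda_i\psi_i$. All the $\lambda_i$ equal one constant $\lambda$, since the only relation is that the sum is zero. In particular, locally $p_i'=h_i(p_i)$ for local biholomorphisms $h_i$.

Equality of the two Gauss maps now gives $r_i'=\mu r_i+\nu$ for some functions $\mu,\nu$. Then
$$\mu=\frac{r_1'-r_2'}{r_1-r_2}=\frac{r_3'-r_4'}{r_3-r_4}.$$
Since $p_1,\dots,p_4$ are local coordinates at a general point, $\mu$ is constant. Then so is $\nu=r_1'-\mu r_1=r_2'-\mu r_2$. Thus
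$$h_i^*r'=\mu r+\nu,\qquad h_i^*(dr'/\psi')=(\mu/\lambda)\,dr/\psi.$$
The functions $r$ and $dr/\psi$ generate $\mathbb C(C)$. So all the $h_i$ are restrictions of one isomorphism $h:C\to C'$.

The map $h^*$ takes the line of $\psi'$ to that of $\psi$. By orthogonality, it takes the line of $\alpha'$ to that of $\alpha$. Since $C$ is ample, $H_1(C,\mathbb Z)\to H_1(B,\mathbb Z)$ is onto. Hence $B$ is the quotient of $\mathbb C$ by the periods of $\alpha$, and $h$ covers an isomorphism $B\to B'$.

Finally, $W$ is the projective bundle of $p_*\omega_{W/B}(C)$. By adjunction, this bundle is the kernel of the trace $p_*\omega_{C/B}\to\mathcal O_B$. The embedding $C\subset W$ is therefore determined by the map $C\to B$, and $h$ extends to $\Phi$. ∎

## 5. No other degeneration satisfies $(\star)$

This section is devoted to the following converse of Proposition 4.3(iii).

**Proposition 5.1.** *If a degeneration satisfies $(\star)$, then the induced map to $\tilde P$ sends $\{0\}\times Z$ into $\mathcal E$, with generic rank 5.*

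We need one more lemma.

**Lemma 5.2.** *Let $\tilde\Gamma\to\Gamma$ be a connected double cover of smooth curves, and let $\psi\ne0$ be an anti-invariant 1-form. Let $\mathfrak d$ be a base point free linear system of degree $m$ which maps $\Gamma$ birationally onto its image. Choose locally lifts $\tilde p_1,\dots,\tilde p_m$ of the points of a general divisor. Then the 1-forms $\tilde p_i^*\psi$ on $\mathfrak d$ are linearly independent over $\mathbb C$.*

*Proof.* Monodromy acts on $\mathbb C^m$ by signed permutations of the basis vectors $\epsilon_i$. The relations among the forms are a proper invariant subspace.

Consider the triples $(\tilde p,\tilde q,\mathfrak a)$, where $\mathfrak a\in\mathfrak d$ is general and $\tilde p,\tilde q$ lie over distinct points of $\mathfrak a$. They form an open subset of a projective bundle over an open subset of $\tilde\Gamma\times\tilde\Gamma$, hence an irreducible variety. So the monodromy is transitive on the pairs $(\pm\epsilon_i,\pm\epsilon_j)$ with $i\ne j$.

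In particular, some element fixes $\epsilon_i$ and negates $\epsilon_j$. A matrix commuting with the monodromy is therefore diagonal, and then scalar by transitivity. Hence the representation is irreducible, and there are no relations. ∎

*Proof of Proposition 5.1.* Let $\Delta_z=\operatorname{div}f(0,z)$. The monodromy is infinite, so $\Delta_z$ is non-reduced by Lemma 2.3(i).

Suppose first that $\Delta_z$ has no triple component. By Lemma 2.3(iii), we can apply Lemma 3.1 to the model $y^2=f$. Since $\tau$ is not constant, neither is $\Delta_z$. So $\Delta_z$ moves in one of the conics, lines or planes of Lemma 2.3(ii), and it avoids any given finite set for general $z$. These possibilities are Cases 1–3 below, and a triple component is Case 4.

*Case 1: a conic.* Fix a complement to the tangent space of the cone over the conic. By the inverse function theorem and a base change, we can write
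$$f=x^2+\rho^{2k}c,\qquad x\in H^0(M+\eta),$$
with $c$ in this complement and nonzero at $\rho=0$. The curve $\Gamma$ is smooth of genus 2, being a translate of a general member of $|M|$, and $c|_\Gamma\ne0$.

The surface $S_z$ depends only on $(\Gamma,\operatorname{div}c|_\Gamma)$, a point of an irreducible variety of dimension 5. By Lemma 3.2, $Z$ dominates this variety. For $\eta=0$, this is the assertion of the proposition.

For $\eta\ne0$, the cover $\tilde\Gamma$ is connected and étale. A general level set of $\tau$ dominates the complete linear system of $L|_\Gamma$, which is very ample of degree 6. By Lemma 3.4, the space $\mathcal A$ contains all the forms $\tilde p_i^*\psi\pm\tilde p_j^*\psi$. Lemma 5.2 gives $\dim\mathcal A\ge6$, contradicting $(\star)$.

*Case 2: a line.* Here $\Gamma=D_\eta$, and $\operatorname{div}a$ is a general fibre $F\in|-2K_W|$. If $\eta=0$, the normalization of $S_{f(0,z)}$ has trivial canonical bundle, contradicting Lemma 3.1. So $\eta\ne0$ and $\psi\ne0$.

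Split the filtration $H^0(L-2\Gamma)\subset H^0(L-\Gamma)\subset H^0(L)$. Its graded pieces have dimensions $2,1,4$ by (2.1). After a base change, $f$ has the form (3.1), with $a,b,c$ in these three pieces and $(b,c)\ne0$ at $\rho=0$.

We check that $\delta\ne0$. Otherwise $b$ vanishes at the two points of $\Gamma\cap F$. Since $(L-\Gamma)|_F\equiv\Gamma|_F$, the section $b-a'x$ then vanishes on $F$ for some $a'\in H^0(-2K_W)$. So it is $a$ times a section of $\mathcal O_W(\Gamma)$, and is therefore divisible by $x$. This gives $b|_\Gamma=0$ and then $c|_\Gamma=0$, a contradiction.

The curve $\tilde\Gamma$ has genus 2, and $S_z$ depends only on the point
$$([a],[b:c])\in\mathbb P^1\times\mathbb P(1,2,2,2,2).$$
By Lemma 3.2, $Z$ dominates this variety. On a general level set of $\tau$, the point $[a]$ is fixed and $\delta$ dominates the degree 6 linear system spanned by $b^2$ and $aH^0(L|_\Gamma)$.

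This system is birational, because $L|_\Gamma$ is very ample. It has no base points, because $b|_\Gamma$ is fixed up to a scalar while $a$ is general in a free pencil. As in Case 1, we get $\dim\mathcal A\ge6$, a contradiction.

*Case 3: a plane.* Here $\Gamma=T_\eta$. Outside finitely many points of the plane, $\operatorname{div}a$ is reduced and does not contain $\Gamma$. It has fibre degree 2, so its singularities are simple.

Suppose that $a|_\Gamma$ has a double zero for all $z$. Then the irrational curves in Lemma 3.1 are étale covers of $\Gamma$, hence isogenous to $B$. This makes $\tau$ constant. So $a|_\Gamma$ has two simple zeros for general $z$, and $\tilde\Gamma$ has genus 2.

Write $f$ in the form (3.1) as in Case 2. The graded pieces now have dimensions $3,2,2$. If $b^2=ac$ on $\Gamma$, then $b/a$ is a regular section of the normal bundle of $\Gamma$, which forces $b=c=0$. Hence $\delta\ne0$. Moreover, for fixed $a$, the section $\delta$ defines a finite morphism from $\mathbb P(1,1,2,2)$ onto a complete linear system $\mathfrak d\cong\mathbb P^3$ of degree 4.

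By Lemma 3.2, $Z$ dominates $\mathbb P^2\times\mathbb P(1,1,2,2)$. On a general level set of $\tau$, the divisor of $a|_\Gamma$ is fixed and $\delta$ dominates $\mathfrak d$. By Lemmas 3.4 and 5.2, $\mathcal A$ contains four linearly independent forms pulled back from the threefold $\mathfrak d$. Their wedge product is zero, contradicting $(\star)$.

*Case 4: $\Delta_z=3T+E$, where $T=T_\eta=\{x=0\}$.* Split the filtration of $H^0(L)$ by order of vanishing along $T$. Its graded pieces have dimensions $1,2,2,2$. After a base change,
$$f=a_3x^3+\rho^ka_2x^2+\rho^{2k}a_1x+\rho^{3k}a_0,$$
where $k>0$ is even, $a_3$ defines $E$, and $(a_2,a_1,a_0)|_T\ne0$ at $\rho=0$. Each $a_j|_T$ is a section of a line bundle of degree 2, and $a_3|_T$ has simple zeros.

Let $X$ be the blow-up of $(x,\rho^k)$ in $W\times\mathbb D$, with central fibre $X_0=W\cup R$. Take its normalized double cover. Over $R$, this is the surface
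$$y^2=\mathsf p(\xi):=a_3\xi^3+a_2\xi^2+a_1\xi+a_0.$$
Near $W\cap R$ we have $xx'=\rho^k$, and the cover is the normalization of
$$y^2=xu,\qquad u=a_3+a_2x'+a_1x'^2+a_0x'^3.$$
Here $u$ is either a unit or a coordinate along $T$. In both cases the Milnor fibre is homotopy equivalent to a circle, and the involution acts trivially on its cohomology. So Remark 3.3 applies to this double curve.

The discriminant of $\mathsf p$ is a section of a line bundle of degree 8 on $T$. If it is nonzero, the remaining singularities of the central fibre are RDPs by Lemma 2.2. Then the monodromy is finite by Remark 3.3, a contradiction.

So $\mathsf p$ has a multiple root, which is a rational section of the normal bundle of $T$. By Gauss's lemma this section has no poles, because $a_3$ has simple zeros. It is therefore zero. Thus at $\rho=0$ we have $a_1=a_0=0$ and
$$\mathsf p=\xi^2(a_3\xi+a_2),\qquad a_2|_T\ne0.$$

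Let $\Delta\subset X$ be the strict transform of the branch divisor. The pair $(X,X_0+\frac12\Delta)$ is toroidal near $W$. It is log canonical along the rest of $R$ by inversion of adjunction, since $a_2|_T$ vanishes to order at most 2. As $k$ is even, the cover is unramified at the generic points of $X_0$. Its central fibre is thus a union of log canonical centres, and is Du Bois [KK10]. As in Case 3, Lemma 3.1 shows that $a_2|_T$ has simple zeros for general $z$.

After another base change, write $a_1=2\rho^lb$ and $a_0=\rho^{2l}c$, with $(b,c)\ne0$ at $\rho=0$. Near the curve $\{\xi=0\}\subset R$, the equation has the form (3.1) with $a=a_3\xi+a_2$. We have $\delta\ne0$ as in Case 3. Blow up $(\xi,\rho^l)$. The new central fibre depends only on
$$([a_2],[b:c])\in\mathbb P^1\times\mathbb P(1,1,2,2).$$
This variety has dimension 4, contradicting Lemma 3.2 and Remark 3.3. ∎

## 6. The rational Hodge structures determine a very general surface

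We now combine Propositions 4.3, 4.5 and 5.1.

*Proof of Theorem 1.1.* The Hodge numbers and Noether's formula show that $S'$ has $p_g=q=1$ and $K^2=2$. Its Albanese variety $B'$ is isogenous to $B$. There are countably many such curves, so we may fix $B'$.

By Corollary 4.4, the surface $S=S_f$ has Picard number 2, and hence so does $S'$. Therefore $S'$ contains no $(-2)$-curve. So $S'=S_{f'}$ for a smooth branch curve, and $V_f\cong V_{f'}$.

As in [Voi22], we spread out this isomorphism. By the algebraicity of Hodge loci [CDK95], all pairs $(f,f')$ with $V_f\cong V_{f'}$ are parametrized by countably many irreducible varieties $\Sigma$. Each of them carries an isomorphism $g$ between the two variations of Hodge structure. Since $f$ is very general, we need only consider those $\Sigma$ which dominate $P$.

It suffices to prove that $[f']=\Phi([f])$ on $\Sigma$ for some isomorphism $\Phi:(W,M)\to(W',M')$. This is a closed condition, since there are only finitely many $\Phi$ by Lemma 2.1(ii). Cutting by general hypersurfaces, we may therefore assume that $\Sigma\to P$ is generically finite.

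Choose a smooth projective model of $\Sigma$ with morphisms $q_1$ to $\tilde P$ and $q_2$ to $\tilde P'$. Let $\Xi$ be a prime divisor on it dominating $\mathcal E$, and take a neighbourhood $\mathbb D\times Z$ of a general point of $\Xi$. After a base change and multiplication by even powers of $\rho$, both $f$ and $f'$ are degenerations. The first is a base change of (4.1), so it satisfies $(\star)$.

By Corollary 4.4, $g$ preserves the intersection forms up to a scalar. The degeneration $f'$ thus satisfies $(\star)$, with the same level sets of $\tau$ and the same space $\mathcal A$. By Proposition 5.1, the divisor $\Xi$ dominates $\mathcal E'$.

A general level set of $\tau$ is open in a 4-dimensional subvariety of $\Xi$ on which both $C$ and $C'$ are constant. Ordering the two sets of six points and resolving singularities, we obtain a fourfold $\hat Y$ as in Proposition 4.5. Hence $q_2=\Phi\circ q_1$ on this level set, for some $\Phi$ as above. By finiteness, one $\Phi$ works on all of $\Xi$. We use it to identify $(W',M')$ with $(W,M)$, so that
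$$q_1=q_2\quad\text{on }\{0\}\times Z.$$

Both maps now take values in one coordinate neighbourhood of Proposition 4.3. The isomorphism $g$ induces an automorphism of $\ker N$ such that
$$(\Pi_{g\gamma}/\Pi_{ge_1})\circ q_2=\Pi_\gamma\circ q_1\qquad(\gamma\in\ker N).\tag{6.1}$$
On $Z$, the Möbius transformation defined by $g|_{\operatorname{im}N}$ fixes the nonconstant function $\tau$. So $g$ is a scalar on $\operatorname{im}N$, and after rescaling it is the identity there.

Then (6.1) gives $\pi_{g\gamma}=\pi_\gamma$ for all $\gamma\in\ker N$. By Proposition 4.3(ii), $g\gamma-\gamma\in\mathbb Q\kappa$. In particular $g$ preserves $\mathbb Q\kappa$, and hence its orthogonal complement in $\ker N$. Since $\kappa\notin\operatorname{im}N$, we have $\kappa^2\ne0$, so $g$ is the identity on this complement.

Thus $g$ fixes $e_1,e_2,\gamma_1,\dots,\gamma_5$. By (6.1) and Proposition 4.3(i), we get $q_1=q_2$ on $\mathbb D\times Z$, and therefore on all of $\Sigma$. ∎

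*Proof of Corollary 1.2.* The period map is algebraic by Borel's theorem [Bor72]. So the set of points which are alone in their fibre is constructible. By Theorem 1.1, this set is Zariski dense in $\mathcal M$. It therefore contains a dense open subset. ∎
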